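\documentclass[a4paper,11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nguyen}{Nguy{\fontencoding{T5}\selectfont\~\ecircumflex}n}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\alg}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Mon}{\mathbb{M}}
\newcommand{\Sub}{\mathrm{Sub}}
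\newcommand{\FV}{\mathrm{FV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\grid}{\mathsf{grid}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\fread}{\mathsf{read}}
\newcommand{\farg}{\mathsf{arg}}
\newcommand{\fskip}{\mathsf{skip}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Local finiteness implies regularity for languages of $\lambda$-terms\\ exactly at the finitely generated types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salvati's regular languages of simply typed $\lambda$-terms are those recognized by finite sets. Moreau and \Nguyen{} proved that any non-degenerate, locally finite and well-pointed cartesian closed category recognizes the same languages, and asked whether well-pointedness is needed.

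We show that it is needed, and we determine at which types. Without it, their theorem remains true at an explicit class of \emph{tame} types, which for inhabited types without products are Joly's finitely generated types. For any given locally finite category, the theorem either holds at all the other types or fails at all of them. It fails for finite sets equipped with an idempotent map. More generally, the finite presheaves on a finite category recognize only regular languages if and only if all idempotents of that category are identities. Finally, we construct a locally finite cartesian closed category which recognizes languages of every Turing degree at every type that is not tame.
\end{abstract}

\section{Introduction}

A language of words is regular as soon as some finite monoid recognizes it, and nothing more has to be known about that monoid. Salvati~\cite{Salvati09} extended regularity to languages of simply typed $\lambda$-terms, with the interpretation in finite sets playing the role of the recognizing homomorphism. The natural counterpart of a finite monoid is then a cartesian closed category (CCC) which is \emph{locally finite}, meaning that its hom-sets are finite. One would like to know whether finiteness is again all that matters.

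Moreau and \Nguyen~\cite{MN} gave a positive answer under an extensionality assumption. They proved that every non-degenerate, locally finite and \emph{well-pointed} CCC recognizes exactly Salvati's regular languages, and that these are also the languages decided by $\lambda$-terms in the style of Hillebrand and Kanellakis~\cite{HK}. This leaves three questions, the first of which is posed in~\cite[\S8]{MN}:
\begin{itemize}
\item Can a locally finite CCC recognize a language which is not regular?
\item If so, at which types and in which categories does this happen?
\item How far from regular can such a language be?
\end{itemize}
The answers depend on a division of the simple types into \emph{tame} and \emph{wild} ones, given in Definition~\ref{def:tame}. The types of Church-encoded words and trees are tame, while the type of untyped $\lambda$-terms is wild.

\paragraph{Contributions and proof methods.}
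Call a CCC \emph{conservative at} a type $A$ if all the languages of type $A$ that it recognizes are regular. We prove the following.
\begin{description}
\item[Theorems~\ref{thm:tame} and~\ref{thm:dichotomy}] A locally finite CCC is conservative either at all types, or exactly at the tame types.
\item[Theorem~\ref{thm:separating}] The first case occurs whenever the category has a finite separating family of objects whose endomorphisms are invertible. Well-pointedness is the case of the family $\{1\}$.
\item[Theorem~\ref{thm:presheaves}] For finite presheaves on a finite category, this condition is also necessary. In particular, the second case occurs for finite sets with an idempotent map.
\item[Theorem~\ref{thm:degrees}] There is a locally finite CCC which, at every wild type, recognizes languages of every Turing degree.
\end{description}
Thus well-pointedness can be deleted from the main theorem of~\cite{MN} at a type $A$ \emph{if and only if $A$ is tame}.

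Both positive results come from one criterion for regularity, based on normalization by evaluation. The dichotomy comes from encoding arbitrary terms in any wild type. The presheaf counterexample uses an idempotent to deactivate all the variables currently in scope, and a commutator argument shows that finite sets cannot imitate this. For the last theorem, we bound the communication between a term and its context.

\paragraph{Related work.}
The closest result is the theorem of~\cite{MN}, part of which had been stated by Salvati~\cite[Lemma~20]{Salvati15}. Regular languages of $\lambda$-terms have also been studied through Stone duality~\cite{GMM} and, more recently, through fibrations~\cite{MM}. The latter paper proves closure under inverse images and derivatives, and still quotes the comparison of models with the well-pointedness assumption. We know of no earlier answer to the questions above.

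Our list of tame types is due to Joly~\cite{Joly01}. He proved that an inhabited type without products is on this list exactly when its closed terms are generated under application by finitely many combinators, and exactly when its normal forms can be written with boundedly many variables. He also showed that $\lambda$-definability is undecidable at the \emph{monster type}~\cite{Joly03}, which is the type of our counterexamples. Our proofs do not depend on these theorems.

Theorem~\ref{thm:degrees} is modelled on Courcelle's observation that every set of square grids is a recognizable set of graphs~\cite{Courcelle}. A graph is glued to its context along boundedly many vertices, whereas a $\lambda$-term and its context may call each other arbitrarily often, and this is the difficulty that we have to overcome. We describe the interaction in the spirit of game semantics~\cite{HO}. The distinction that we make between calls which contribute to the output and calls which do not is reminiscent of Parys's type system~\cite{Parys}.

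\paragraph{Plan of the paper.}
Section~\ref{sec:languages} fixes the definitions. Section~\ref{sec:algebras} contains the positive results and Section~\ref{sec:wild} the dichotomy. The two counterexamples are built in Sections~\ref{sec:idempotents} and~\ref{sec:grids}, which are independent of each other. The encodings between types are verified in Appendix~\ref{app:encodings}.

\section{Languages of \texorpdfstring{$\lambda$}{lambda}-terms}
\label{sec:languages}

\subsection*{Syntax and semantics}

We use the setting of~\cite{MN}. Types are built from a base type $o$ using $\tto$, $\times$ and $1$. The set of closed terms of type $A$ modulo $\beta\eta$-conversion is written $\Lambda(A)$, and $A$ is \emph{inhabited} if this set is non-empty. \emph{Normal form} always means $\beta$-normal $\eta$-long form.

An object $c$ of a CCC $\CC$ determines an interpretation $\sem{-}_c$ with $\sem{o}_c=c$, and hence a map $\Lambda(A)\to\CC(1,\sem{A}_c)$. A language $L\subseteq\Lambda(A)$ is \emph{$\CC$-recognizable} if it is a union of fibres of this map for some $c$. It is \emph{regular} if it is $\FinSet$-recognizable.

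A family of objects is \emph{separating} if any two distinct parallel morphisms are distinguished by precomposition with a morphism whose domain is in the family. A CCC is \emph{well-pointed} if $\{1\}$ is separating, and \emph{non-degenerate} if it has two distinct parallel morphisms.

\begin{theorem}[{\cite[Theorems 3.2, 5.9, 6.5 and Proposition 7.3]{MN}}]
\label{thm:MN}
The regular languages of a given type form a Boolean algebra. Every non-degenerate CCC recognizes all of them, and a locally finite well-pointed CCC recognizes no others.
\end{theorem}

A non-degenerate CCC is therefore conservative at $A$ if and only if it recognizes \emph{exactly} the regular languages of type $A$.

\subsection*{Tame and wild types}

A type is \emph{pure} if it is built from $o$ and $\tto$ alone. It then has the form $A_1\tto\dots\tto A_n\tto o$. We call the $A_i$ its \emph{arguments} and $n$ its \emph{arity}, and say that it is \emph{flat} if all its arguments are $o$. By currying and distributing $\tto$ over products, every type is isomorphic to a finite product of pure types, called its \emph{factors}.

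\begin{definition}
\label{def:tame}
A type is \emph{tame} if it is uninhabited, or if each of its factors $A_1\tto\dots\tto A_n\tto o$ satisfies one of the following conditions:
\begin{description}
\item[(T1)] every $A_i$ is flat;
\item[(T2)] every $A_i$ is either $o$ or of the form $B\tto o$ with $B$ flat.
\end{description}
The other types are \emph{wild}.
\end{definition}

\begin{example}
Church encodings of words and ranked trees satisfy (T1), and $((o\tto o)\tto o)\tto o$ satisfies (T2). The type $((o\tto o)\tto o)\tto(o\tto o\tto o)\tto o$ of untyped $\lambda$-terms is wild, and so is the monster type
\[
\Mon\ :=\ (((o\tto o)\tto o)\tto o)\tto o\tto o .
\]
\end{example}

\subsection*{Definable maps}

We write $A[B]$ and $t[B]$ for the result of replacing $o$ by $B$ in a type or a term.

\begin{definition}
A map $\Lambda(A)\to\Lambda(A')$ is \emph{definable} if it has the form $t\mapsto r\ t[B]$ for some type $B$ and some $r\in\Lambda(A[B]\tto A')$. We write $A\lhd A'$ if there are definable maps $\enc:\Lambda(A)\to\Lambda(A')$ and $\dec:\Lambda(A')\to\Lambda(A)$ with $\dec\circ\enc=\id$.
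\end{definition}

Definable maps are computable and closed under composition, so $\lhd$ is transitive.

\begin{lemma}
\label{lem:transfer}
Let $\CC$ be a locally finite CCC.
\begin{enumerate}
\item Inverse images under definable maps preserve $\CC$-recognizability.
\item If $A\lhd A'$ and $\CC$ is conservative at $A'$, then it is conservative at $A$.
\item $\CC$ is conservative at an inhabited type if and only if it is conservative at each of its factors.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the identity $\sem{r\ t[B]}_c=\sem{r}_c\circ\sem{t}_{\sem{B}_c}$, as in~\cite[\S3]{MN}. For the second, if $L\subseteq\Lambda(A)$ is $\CC$-recognizable, then so is $\dec^{-1}(L)$. This language is therefore regular, and so is $L=\enc^{-1}(\dec^{-1}(L))$.

For the third, each factor $A'$ of an inhabited type $A$ satisfies $A'\lhd A$, by padding with fixed inhabitants of the other factors. Conversely, $\sem{-}_c$ has finitely many fibres on $\Lambda(A)$. Each is a finite intersection of inverse images, under the projections, of fibres on the factors. If the latter are regular, then every union of fibres on $\Lambda(A)$ is regular.
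\end{proof}

\section{From finite algebras to finite sets}
\label{sec:algebras}

In this section, we show that finite sets can simulate any evaluation of normal forms in a finite structure, even one that does not respect conversion. We then apply this twice.

For a pure type $A$, let $\Sub(A)$ be the finite set of its subexpressions. It contains the types of all subterms and variables of the closed normal forms of type $A$.

\begin{definition}
A \emph{finite algebra} for $A$ consists of finite sets $D_B$ for $B\in\Sub(A)$ and of arbitrary functions
\[
\app:D_{B\tto B'}\times D_B\to D_{B'}
\qquad\text{and}\qquad
\abs:(D_{B'})^{D_B}\to D_{B\tto B'}
\]
for $B\tto B'\in\Sub(A)$. Subterms of normal forms are evaluated in an environment $\eta$ by
\[
\alg{x}_\eta=\eta(x),\qquad
\alg{N\,N'}_\eta=\app(\alg{N}_\eta,\alg{N'}_\eta),\qquad
\alg{\lambda x.N}_\eta=\abs\bigl(d\mapsto\alg{N}_{\eta,x\mapsto d}\bigr).
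\]
For $t\in\Lambda(A)$, we write $\alg{t}$ for the value of its normal form.
\end{definition}

\begin{lemma}
\label{lem:algebra}
Every union of fibres of $\alg{-}:\Lambda(A)\to D_A$ is regular.
\end{lemma}

\begin{proof}
Let $Q=D_o$. As in normalization by evaluation~\cite{BS}, define $\up:D_B\to\sem{B}_Q$ and $\dn:\sem{B}_Q\to D_B$ to be identities at $o$, and at arrow types put
\[
(\up d)(v)=\up\app(d,\dn v),\qquad\qquad \dn\varphi=\abs\bigl(d\mapsto\dn(\varphi(\up d))\bigr).
\]
We claim that $\sem{N}_Q(\up\eta)=\up\alg{N}_\eta$ when $N$ is a variable applied to zero or more normal forms, and that $\dn(\sem{N}_Q(\up\eta))=\alg{N}_\eta$ when $N$ is a normal form. This is a simultaneous induction. Variables are immediate, the application step is the definition of $\up$, the abstraction step is the definition of $\dn$, and the two claims coincide at type $o$. Hence $\alg{t}=\dn\sem{t}_Q$ for all $t\in\Lambda(A)$.
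\end{proof}

\subsection*{Tame types}

\begin{theorem}
\label{thm:tame}
Every locally finite CCC is conservative at every tame type.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may take the type $A$ to be pure, say of arity $n$, and to satisfy (T1) or (T2). Consider a closed normal form of type $A$. Under (T1), it binds only its first $n$ variables. Under (T2), its other variables have type $o$, and at most one of them occurs, since all variables have arity at most one. In both cases, each subterm has at most $n+1$ free variables.

Fix an object $c$, and a context $V$ containing $n+2$ variables of each type in $\Sub(A)$. For a term $N$ with free variables in $V$, not taken modulo conversion, put
\[
\overline{N}=\bigl(\FV(N),\ \sem{V\vdash N}_c\bigr).
\]
Let $D_B$ be the finite set of these pairs for $N$ of type $B$. The pair $\overline{N\,N'}$ depends only on $\overline N$ and $\overline{N'}$, which defines $\app$. For $y\in V$, the pair $\overline{\lambda y.N}$ depends only on $y$ and $\overline N$, and we write it $\lambda y.\overline N$.

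Given $\varphi:D_B\to D_{B'}$, let $X_\varphi$ be the intersection of the first components of the $\varphi(\overline y)$, for $y\in V$ of type $B$. Choose such a $y$ outside $X_\varphi$ if possible, and arbitrarily otherwise. Put $\abs(\varphi)=\lambda y.\varphi(\overline y)$.

Let $N$ be a subterm of a closed normal form of type $A$, and let $\sigma$ be a type-preserving map, not necessarily injective, from the variables in scope to $V$. We claim that $N$ evaluates to $\overline{N\sigma}$ in the environment $x\mapsto\overline{\sigma(x)}$, where $N\sigma$ denotes capture-avoiding substitution. In the induction, only the case $N=\lambda x.N'$ needs an argument. There, $\abs$ is applied to a function $\varphi$ with $\varphi(\overline y)=\overline{N'(\sigma,x\mapsto y)}$. The first component of this pair is $\sigma(\FV(N))$, with $y$ added if $x$ is free in $N'$. As there are at least two choices of $y$, we get $X_\varphi=\sigma(\FV(N))$. This set has at most $n+1$ elements, so the chosen $y$ lies outside it. Then $\lambda y.N'(\sigma,x\mapsto y)$ is $\alpha$-equivalent to $N\sigma$, which proves the claim.

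In particular, $\alg{t}$ determines $\sem{V\vdash t}_c$ for closed $t$. Only the types of variables that occur bound in normal forms matter here, but $\sem{V}_c$ need not have a point, so we must still recover $\sem{t}_c$ itself. To do so, run the same construction with $\overline N=(\FV(N),\sem{\FV(N)\vdash N}_c)$, ordering each subset of $V$ as in $V$. The sets $D_B$ are still finite, and $\overline{N\,N'}$ and $\overline{\lambda y.N}$ still depend only on the data indicated above, by weakening, evaluation and currying. These were the only properties used. Now $\alg{t}=(\varnothing,\sem{t}_c)$, and Lemma~\ref{lem:algebra} applies.
\end{proof}

\subsection*{Separating families}

\begin{theorem}
\label{thm:separating}
Let $\CC$ be a locally finite CCC with a finite separating family of objects whose endomorphisms are all invertible. Then $\CC$ is conservative at every type.
\end{theorem}

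\begin{proof}
Fix a pure type $A$ and an object $c$, which we omit from the notation. We may assume that the members of the family are pairwise non-isomorphic. If there are morphisms in both directions between two members, then both composites are invertible, so the two members are equal.

A \emph{path} $p$ is a sequence of morphisms $g_0\leftarrow g_1\leftarrow\dots\leftarrow g_k$ between members of the family, with $k\geq0$ and $g_i\neq g_{i+1}$. We put $g_p=g_k$. The objects on a path are pairwise distinct, so there are finitely many paths. We write $q\geq p$ if $q$ extends or equals $p$, and $m_{qp}:g_q\to g_p$ for the composite of the additional morphisms.

Let $D_B$ be the finite set of partial functions $d$ on paths with $d(p)\in\CC(g_p,\sem{B})$. Say that $d$ \emph{represents} $a:g_p\to\sem{B}$ at $p$ if $d(q)=a\circ m_{qp}$ for all $q\geq p$. Let $d_{p,a}$ be the representative that is undefined on all other paths. We put $\app(d,d')(p)=\ev\circ\langle d(p),d'(p)\rangle$ whenever both values are defined. We let $\abs(\varphi)(p)$ be the morphism $h:g_p\to\sem{B\tto B'}$, if there is one, such that
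\begin{equation}
\label{eq:abs}
\ev\circ\langle h\circ m_{qp},a\rangle=\varphi(d_{q,a})(q)
\qquad\text{for all $q\geq p$ and $a:g_q\to\sem{B}$.}
\end{equation}
There is at most one such $h$. Indeed, the uncurried forms of two distinct candidates are separated by some $\langle m,a\rangle:g\to g_p\times\sem{B}$ with $g$ in the family. If $g\neq g_p$, take $q$ to be $p$ extended by $m$. If $g=g_p$, they are also separated by $\langle\id,a\circ m^{-1}\rangle$, and we take $q=p$.

We claim that if $\eta$ represents $\rho:g_p\to\sem{\Gamma}$ at $p$, variable by variable, then
\[
\alg{N}_\eta(p)=\sem{\Gamma\vdash N}\circ\rho .
\]
This is clear for variables and applications. Let $N=\lambda x.N'$ and $q\geq p$. The environment $(\eta,x\mapsto d_{q,a})$ represents $\langle\rho\circ m_{qp},a\rangle$ at $q$. By induction, the right-hand side of~\eqref{eq:abs} is $\sem{\Gamma,x\vdash N'}\circ\langle\rho\circ m_{qp},a\rangle$. Thus $h=\sem{\Gamma\vdash N}\circ\rho$ satisfies~\eqref{eq:abs}, as claimed.

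For closed $t$, the value $\alg{t}$ therefore gives the composite of $\sem{t}$ with $g\to1$ for each $g$ in the family. These composites determine $\sem{t}$. We conclude by Lemmas~\ref{lem:algebra} and~\ref{lem:transfer}.
\end{proof}

\section{From one wild type to all types}
\label{sec:wild}

\subsection*{Words with binders}

Put $W=o\tto o$ and fix a variable $F:(W\tto o)\tto o$. We reserve an infinite set of variables of type $W$, called \emph{letters}. A \emph{word} is a term of type $W$ whose free variables are among $F$ and the letters. We write
\[
\varepsilon=\lambda k.\,k,\qquad
u\cdot v=\lambda k.\,u\,(v\,k),\qquad
\nu f.\,u=\lambda k.\,F\,(\lambda f.\,u\,k).
\]
Words form a monoid, and $(\nu f.u)\cdot v=\nu f.(u\cdot v)$ when $f$ is not free in $v$. Inspecting normal forms shows that a word is a finite sequence of symbols $f$ and $\nu f$, unique up to renaming of bound letters, where the scope of each $\nu f$ extends to the end. A word $u$ is \emph{closed} if it has no free letter. Through $u\mapsto\lambda F.u$, we identify the closed words with $\Lambda(\Mon)$.

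\subsection*{The dichotomy}

Terms of any type can be written as self-delimiting words, and words can be stored in any wild type at the cost of a fixed suffix.

\begin{proposition}
\label{prop:into}
For every inhabited pure type $A$, there are definable maps $\enc:\Lambda(A)\to\Lambda(\Mon)$ and $\dec:\Lambda(\Mon)\to\Lambda(A)$ such that $\dec(\enc(t)\cdot w)=t$ for all $t\in\Lambda(A)$ and all closed words $w$.
\end{proposition}

\begin{proposition}
\label{prop:outof}
For every wild pure type $A$, there are definable maps $\enc:\Lambda(\Mon)\to\Lambda(A)$ and $\dec:\Lambda(A)\to\Lambda(\Mon)$ and a closed word $w_0$ such that $\dec(\enc(u))=u\cdot w_0$ for all closed words $u$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:encodings}.

\begin{corollary}
\label{cor:universal}
If $A$ is pure and inhabited and $A'$ is wild, then $A\lhd A'$.
\end{corollary}

\begin{proof}
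The type $A'$ is inhabited and has a wild factor $A''$, so $A''\lhd A'$. Composing the maps of the two propositions gives $A\lhd A''$.
\end{proof}

\begin{theorem}
\label{thm:dichotomy}
A locally finite CCC is conservative either at all types, or exactly at the tame types.
\end{theorem}

\begin{proof}
It is conservative at the tame types by Theorem~\ref{thm:tame}. If it is conservative at one wild type, then Corollary~\ref{cor:universal} and Lemma~\ref{lem:transfer} show that it is conservative at all inhabited pure types, and hence at all types.
\end{proof}

\section{From idempotents to non-regular languages}
\label{sec:idempotents}

We now show that the second case of Theorem~\ref{thm:dichotomy} occurs in familiar categories. Let $G$ be the alternating group on five points, which is simple, non-abelian and of order $60$. Fix two elements $\gamma,\delta$ that generate it.

\begin{definition}
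Let $x$ be a letter or the symbol $\varnothing$, thought of as the only active letter. For a word $u$, with bound letters chosen different from $x$, define $v_x(u)\in G$ by
\[
v_x(\varepsilon)=1,\qquad
v_x(f\cdot u)=\begin{cases}\gamma\,v_x(u)&\text{if }f=x,\\ v_x(u)&\text{otherwise,}\end{cases}
\qquad
v_x(\nu f.u)=\delta\,v_f(u)\,v_\varnothing(u)^{-1}\,v_x(u).
\]
Let $L_G\subseteq\Lambda(\Mon)$ be the set of closed words $u$ such that $v_\varnothing(u)=1$.
\end{definition}

By induction, $v_x(u)=v_\varnothing(u)$ if $x$ is not free in $u$. A second induction gives $v_x(u\cdot w)=v_x(u)v_x(w)$: in the case of a binder $\nu f$, the factors $v_f(w)$ and $v_\varnothing(w)^{-1}$ cancel. Finally, $v_x(\nu f.\varepsilon)=\delta$ and $v_x(\nu f.f)=\delta\gamma$. Each $v_x$ is thus a monoid homomorphism, and it maps the closed words onto $G$.

\subsection*{The language is not regular}

Say that a map $h$ \emph{determines} a map $v$ with the same domain if $h(u)=h(u')$ implies $v(u)=v(u')$. The next lemma is a form of the classical primeness of simple groups, familiar from Krohn--Rhodes theory~\cite{KR} and analogous to J\'onsson's lemma~\cite{Jonsson}.

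\begin{lemma}
\label{lem:prime}
Let $v$ be a homomorphism from a monoid onto $G$, and let $h_1,\dots,h_k$ be homomorphisms from the same monoid to finite monoids. If $(h_1,\dots,h_k)$ determines $v$, then some $h_i$ determines $v$.
\end{lemma}

\begin{proof}
Replacing the monoid by its image $N$ under $(h_1,\dots,h_k)$, we may assume that it is finite and that the $h_i$ are jointly injective. Choose an idempotent $e\in N$ such that $H=eNe$ is as small as possible. If $e'\in H$ is idempotent, then $e'Ne'=H$ contains $e$, so $e=e'e=e'$. A finite monoid with only one idempotent is a group, so $H$ is a group. Moreover $v(exe)=v(x)$ for all $x$, so $v(H)=G$.

Let $K_i$ be the kernel of the restriction of $h_i$ to $H$. The normal subgroup $v(K_i)$ is either trivial or $G$. If two normal subgroups $K,K'$ of $H$ map onto $G$, then so does their intersection, because $v(K\cap K')\supseteq v([K,K'])=[G,G]=G$. Since $\bigcap_iK_i=\{e\}$, some $v(K_i)$ is trivial. For this $i$, if $h_i(x)=h_i(y)$, then $exe$ and $eye$ lie in the same coset of $K_i$, so $v(x)=v(y)$.
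\end{proof}

\begin{proposition}
\label{prop:nonregular}
The language $L_G$ is not regular.
\end{proposition}

\begin{proof}
Suppose that it is recognized by a finite set $Q$. Fix distinct letters $f_1,f_2,\dots$ and put $f_0=\varnothing$. Let $\mathcal W_n$ be the monoid of words with free letters among $f_1,\dots,f_n$. An environment $\rho=(\Phi,q_1,\dots,q_n)$ for $F,f_1,\dots,f_n$ gives a homomorphism
\[
h_\rho:\mathcal W_n\to Q^Q,\qquad u\mapsto\sem{u}_Q(\rho).
\]
Call $\rho$ \emph{good} if $h_\rho$ determines $v_{f_n}$ on $\mathcal W_n$. If $\rho$ is good and $1\leq i<n$, then $q_i\neq q_n$, because $v_{f_n}(f_i)=1\neq\gamma=v_{f_n}(f_n)$. We show that there is a good environment with $n=0$, and that every good environment extends to a longer one. This produces infinitely many distinct elements of $Q^Q$, a contradiction.

If two closed words satisfy $\sem{u}_Q=\sem{u'}_Q$, then $u'\cdot u^{59}$ has the same interpretation as $u^{60}\in L_G$. It follows that $v_\varnothing(u')=v_\varnothing(u)$. So the finite family $(h_\Phi)_\Phi$ determines $v_\varnothing$ on $\mathcal W_0$, and Lemma~\ref{lem:prime} gives a good $\Phi$.

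Now let $\rho=(\Phi,q_1,\dots,q_n)$ be good. Put $f=f_{n+1}$, and consider the homomorphism $h=(h_{\rho,q})_{q\in Q^Q}$ on $\mathcal W_{n+1}$. We have
\[
h_\rho(\nu f.u)(k)=\Phi\bigl(q\mapsto h_{\rho,q}(u)(k)\bigr).
\]
As $\rho$ is good, $h$ therefore determines the map
\[
\psi(u)\ :=\ \delta^{-1}v_{f_n}(\nu f.u)\ =\ v_f(u)\,v_\varnothing(u)^{-1}\,v_{f_n}(u).
\]
Since $v_\varnothing(f)=v_{f_n}(f)=1$, we have
\[
\psi(u\cdot f)\,\psi(u)^{-1}=v_f(u)\,\gamma\,v_f(u)^{-1}.
\]
Suppose that $h(u)=h(u')$, and apply this identity to $u\cdot w$ and $u'\cdot w$ for an arbitrary $w\in\mathcal W_{n+1}$. We find that $v_f(u)^{-1}v_f(u')$ commutes with $v_f(w)\gamma v_f(w)^{-1}$. It thus commutes with all conjugates of $\gamma$. These generate $G$, whose centre is trivial, so $v_f(u)=v_f(u')$. Hence $h$ determines $v_f$, and Lemma~\ref{lem:prime} gives a $q$ such that $(\rho,q)$ is good.
\end{proof}

\subsection*{Recognition by presheaves}

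For a finite category $\II$, the functor category $\FinSet^{\II}$ is a locally finite CCC. Its products are pointwise, and $(X\tto Y)(i)$ is the set of natural transformations $\II(i,-)\times X\to Y$. Such a transformation $\varphi$ and a morphism $m:i\to i$ give a function $\varphi_m=\varphi_i(m,-):X(i)\to Y(i)$. For an environment $\rho$ at stage $i$, the definition of currying reads
\begin{equation}
\label{eq:kripke}
\bigl(\sem{\lambda x.N}(\rho)\bigr)_m(\xi)=\sem{N}(m\rho,\ x\mapsto\xi),
\end{equation}
where $m\rho$ denotes the action of $m$ on $\rho$.

\begin{proposition}
\label{prop:recognized}
If $\II$ has an idempotent $e:i\to i$ other than $\id_i$, then $\FinSet^{\II}$ recognizes $L_G$.
\end{proposition}

\begin{proof}
Let $X(j)=G^{\II(j,i)}$, with the action $(m\xi)(n)=\xi(n\circ m)$. Pointwise multiplication makes $X$ a group object, and evaluation at $\id_i$ is a group homomorphism $\pi:X(i)\to G$. For any functor $Y$, every function $b:Y(i)\to G$ has the form $\pi\circ\beta_i$ for a natural transformation $\beta:Y\to X$, namely $\beta_j(y)(n)=b(ny)$.

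Let $\xi\in X(i)$ take the value $\gamma$ at $\id_i$ and $1$ elsewhere. We never have $n\circ e=\id_i$, as this would give $e=n\circ e\circ e=\id_i$. Hence $e\xi=1$. Choose $\beta:(X\tto X)\to X$ such that
\[
\pi(\beta_i(\varphi))=\delta\ \pi(\varphi_e(\xi))\ \pi(\varphi_e(1))^{-1}\ \pi(\varphi_{\id}(1)).
\]

We interpret $o$ as $X$, and use $\beta$, the multiplication $\mu$ of $X$ and its unit $1$ as constants in $\lambda$-terms. Associate a variable $y_f:o$ with each letter $f$, and translate words into terms of type $o$ by
\[
\widehat\varepsilon=1,\qquad
\widehat{f\cdot u}=\mu\ y_f\ \widehat u,\qquad
\widehat{\nu f.u}=\beta\,(\lambda y_f.\widehat u).
\]
For a closed word $u\in\Lambda(\Mon)$, we have $\widehat u=u\ \bigl(\lambda\varphi.\,\beta\,(\lambda y.\,\varphi\,(\mu\,y))\bigr)\ 1$. So $\sem{u}_X$ determines $\sem{\widehat u}_X$.

For $x$ a letter or $\varnothing$, let $\rho_x$ be the environment at stage $i$ that sends $y_f$ to $\xi$ if $f=x$, and to $1$ otherwise. Then $e\rho_x=\rho_\varnothing$. We prove by induction that $\pi(\sem{\widehat u}(\rho_x))=v_x(u)$. The first two cases hold because $\pi$ is a homomorphism. For $\nu f.u$, put $\varphi=\sem{\lambda y_f.\widehat u}(\rho_x)$. By~\eqref{eq:kripke},
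\[
\varphi_e(\xi)=\sem{\widehat u}(\rho_f),\qquad
\varphi_e(1)=\sem{\widehat u}(\rho_\varnothing),\qquad
\varphi_{\id}(1)=\sem{\widehat u}(\rho_x).
\]
Therefore $\pi(\beta_i(\varphi))=v_x(\nu f.u)$. In particular, $\sem{u}_X$ determines $v_\varnothing(u)$ for closed $u$.
\end{proof}

\begin{theorem}
\label{thm:presheaves}
Let $\II$ be a finite category. If all its idempotents are identities, then $\FinSet^{\II}$ is conservative at every type. Otherwise, $\FinSet^{\II}$ recognizes a non-regular language at every wild type.
\end{theorem}

\begin{proof}
In the first case, the endomorphism monoids of $\II$ are groups. By the Yoneda lemma, the representable functors form a family as in Theorem~\ref{thm:separating}. In the second case, Propositions~\ref{prop:nonregular} and~\ref{prop:recognized} show that $\FinSet^{\II}$ is not conservative at $\Mon$, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

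\begin{example}
Finite directed multigraphs recognize exactly the regular languages, although their category is not well-pointed. Finite \emph{reflexive} directed multigraphs recognize strictly more, and so do finite sets with an idempotent map.
\end{example}

\section{From grids to undecidable languages}
\label{sec:grids}

The language $L_G$ is decidable. We now show that local finiteness does not even guarantee this. For $m\geq1$, consider the closed word
\[
\grid_m\ :=\ \nu f_{1,1}.\,\nu f_{1,2}.\cdots\nu f_{m,m}.\ f_{1,1}\cdot f_{2,1}\cdots f_{m,m},
\]
which binds the entries of an $m\times m$ matrix of letters row by row, and then uses each of them once, column by column. Fix an arbitrary set $S$ of positive integers, and put $L_S=\{\grid_m:m\in S\}$.

In this section, we treat $F$ and two new symbols $\fin,\bot:o$ as constants, which closed terms may contain. Put $K=\{\grid_m\ \fin: m\in S\}$. For closed terms $s,s'$ of type $B$, define
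\[
s\sim s'\qquad\text{if}\qquad r\,s\in K\iff r\,s'\in K\quad\text{for every closed }r:B\tto o .
\]
This equivalence is preserved by applying any closed term to both sides.

\begin{proposition}
\label{prop:finite-index}
The equivalence $\sim$ has finite index at every type.
\end{proposition}

The class of a tuple is determined by the classes of its components, so it suffices to treat pure types. We argue by induction on their size. Until the end of the proof, we fix a pure type $B$ and assume that $\sim$ has finite index at all smaller pure types.

\subsection*{Tests}

Let $w$ be a sequence of symbols $f$ and $\nu f$, and let $U$ be a term of type $o$. We write $w[U]$ for the term obtained by placing $U$ at the end of $w$, so that the binders of $w$ capture letters of $U$. A term of type $o$ whose free variables are letters has normal form $w[\fin]$ or $w[\bot]$.

We use the following consequence of strong normalization twice.
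\begin{description}
\item[(SN)] Let finitely many variables each be assigned a closed term. Then one cannot go on forever normalizing a term and replacing a free occurrence of one of these variables by its assigned term.
\end{description}
Indeed, we may keep all terms $\eta$-long, so that normalizing takes only $\beta$-steps. If we substitute $(\lambda x.P)\,\bot$ for each variable that is assigned $P$, then the replacements become $\beta$-steps too.

A \emph{test} is a term $T=w[z_0\,N_1\cdots N_k]$ of type $o$ whose only free variable is $z_0:B$, occurring only where displayed. We write $T(s)$ for the result of substituting $s$ for $z_0$. The following is a variant of Milner's context lemma~\cite{Milner}.

\begin{lemma}
\label{lem:tests}
If $T(s)\in K\iff T(s')\in K$ for all tests $T$, then $s\sim s'$.
\end{lemma}

\begin{proof}
Let $R$ be a term of type $o$ with at most one free variable $y:B$, and suppose that $R(s)\in K$. By symmetry, it suffices to show that $R(s')\in K$. This is clear if the normal form of $R$ is $w[\fin]$ or $w[\bot]$. Otherwise it is $w[y\,\vec N]$, and $w[z_0\,\vec N(s)]$ is a test. Hence $R'=w[s'\,\vec N]$ satisfies $R'(s)\in K$, and also $R'(s')=R(s')$. We repeat the argument with $R'$. The process stops by (SN).
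\end{proof}

\subsection*{Evaluation by two players}

We use an auxiliary model of monotone functions between finite posets. In it, $o$ denotes $\{0<1\}$, both $\fin$ and $\bot$ denote $0$, and $F$ denotes $\varphi\mapsto\varphi(\id)$. Write $s\approx s'$ if $s\sim s'$ and the two terms have the same value in this model. By the induction hypothesis, we can fix a \emph{finite} set of representatives for the $\approx$-classes at the pure types smaller than $B$.

Alice holds a test $T$ and Bob holds a closed term $s:B$. They evaluate $T(s)$ together, using variables called \emph{channels}, which are distinct from letters. Each channel $z$ has an owner, who alone knows its \emph{definition} $N_z$. Each channel other than $z_0$ also has a \emph{summary} $P_z$, which is a representative known to both players.

Initially, the only channel is $z_0$. It is owned by Bob and defined as $s$, and Alice is active with current term $T$. The active player normalizes the current term $U$ and proceeds as follows.
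\begin{itemize}
\item If $U=\fin$, the run is \emph{complete}. If $U=\bot$, it fails.
\item If $U=f\,U'$, the player outputs $f$ and continues with $U'$. If $U=F(\lambda f.U')$, with $f$ chosen fresh, the player outputs $\nu f$ and continues with $U'$.
\item If $U=z\,N_1\cdots N_k$ for a channel $z$, the player chooses one of two moves.
\begin{description}
\item[Shortcut] This requires $z\neq z_0$. The player continues with $P_z\,N_1\cdots N_k$.
\item[Call] The player creates and owns new channels $z_1,\dots,z_k$, defined as $N_1,\dots,N_k$. The summary $P_{z_i}$ is the representative of the closed term obtained from $N_i$ by replacing each free letter by $\lambda x.\bot$ and each channel by its summary. The player sends the message $(z,P_{z_1},\dots,P_{z_k})$. The other player becomes active, with current term $N_z\,z_1\cdots z_k$.
\end{description}
\end{itemize}
Fresh names are chosen canonically. Alice's letters are $a_1,a_2,\dots$ and Bob's are $b_1,b_2,\dots$, in order of creation. A new channel is named after the number of its message and its position in it.

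By induction, the terms held by a player mention only that player's letters and the other player's channels. The channel $z_0$ is called in the first message and occurs in no definition. Hence all the moves above can be carried out by the active player alone. Moreover,
\begin{equation}
\label{eq:owner}
\text{each letter is output only by the player who output its binder.}
\end{equation}
A run is \emph{accepting} if it is complete and its output $w$ satisfies $w[\fin]\in K$.

Each definition mentions only older channels. We can therefore unfold all channels of a term $N$ recursively, and we write $N^*$ for the result. Let $N^\bot$ be $N^*$ with each free letter replaced by $\lambda x.\bot$. Since $\approx$ is compatible with the substitution of closed terms, induction on the order of creation gives $P_z\approx z^\bot$ for $z\neq z_0$.

The \emph{global term} at a given moment is the closed term $w[U^*]$, where $w$ is the output so far and $U$ is the current term. It is initially $T(s)$. Up to conversion, only shortcuts change it.

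Suppose that the current term is $z\,\vec N$. Let $z^\dagger$ be $z^*$ with each free letter $f$ renamed to a fresh letter $f'$. We say that $f$ is \emph{produced} at this moment if $f'$ occurs in the normal form of $z^\dagger\vec N^*$.

\begin{lemma}
\label{lem:shortcut}
The global term after a shortcut is in $K$ if and only if the global term before it is in $K$ and no letter is produced at that moment. In particular, if $(T,s)$ has an accepting run, then $T(s)\in K$.
\end{lemma}

\begin{proof}
As $P_z\sim z^\bot$, we have $w[P_z\vec N^*]\in K$ if and only if $w[z^\bot\vec N^*]\in K$. Both $z^\bot\vec N^*$ and $z^*\vec N^*$ are obtained from $z^\dagger\vec N^*$ by substituting for the primed letters. If no letter is produced, they are therefore equal. If some letter is produced, the normal form of $z^\bot\vec N^*$ ends in $\bot$, so $w[z^\bot\vec N^*]\notin K$.
\end{proof}

The main step is the following converse, in which the number of calls is bounded.

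\begin{lemma}
\label{lem:bounded}
There is a number $\ell$, depending only on $B$, such that $(T,s)$ has an accepting run with at most $\ell$ calls whenever $T(s)\in K$.
\end{lemma}

\begin{proof}
Consider the run that takes a shortcut exactly when $z\neq z_0$ and no letter is produced. By Lemma~\ref{lem:shortcut}, its global term stays in $K$.

Let $|N|$ be the value of $N^*$ in the monotone model when all letters denote the identity. Let $|N|_f$ be its value when $f$ denotes instead the constant function $1$. Under valuations of this kind, a term of type $o$ without channels has value $1$ exactly when some letter denoting the constant function occurs free in its normal form. Thus, when the current term is $z\,\vec N$,
\[
f\text{ is produced}\quad\iff\quad |z|_f\,(|\vec N|)=1,
\]
where $|\vec N|$ is the tuple $(|N_1|,\dots,|N_k|)$.

We claim that no channel is called twice with the same tuple. Suppose that $z$ is called first on $\vec N$ and later on $\vec N'$, with $|\vec N|=|\vec N'|$. Then $z\neq z_0$, so some letter $f$ is produced at the first call. It follows that $|z|_f(|\vec N'|)=1$.

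Define a third value $\|N\|$ by letting all letters denote the identity, $z$ denote $|z|_f$, and every other channel $y$ denote $\|N_y\|$. By monotonicity and induction on the channels,
\[
|N|\leq\|N\|\leq|N|_f .
\]
Also $\|N_z\|=|z|$, because $N_z$ involves only channels older than $z$.

Once $z$ has been created, the value $\|U\|$ of the current term never increases. Outputs preserve it, and so do calls of channels other than $z$. A call of $z$ replaces the head value $|z|_f$ by $|z|$. A shortcut on a channel $y$ replaces $\|y\|$ by the value of $P_y$. This is the value of $y^\bot$, which is at most $|y|\leq\|y\|$.

Just before the second call, we have $\|U\|\geq|z|_f(|\vec N'|)=1$. So just after the first call,
\[
1=\|U\|=|z|\,(\|\vec N\|)\leq|z|\,(|\vec N|_f).
\]
This means that the unprimed letter $f$ occurs in the normal form of $z^\dagger\vec N^*$. So does $f'$, since $f$ is produced. Hence $f$ occurs twice in the normal form of $z^*\vec N^*$. But the global term belongs to $K$, where each bound letter is used once. This contradiction proves the claim.

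The tuples range over finite sets determined by $B$, so the number of calls of each channel is bounded in terms of $B$. A call of $z$ creates one channel for each argument of the type of $z$. The channels thus form a tree with root $z_0$, whose depth and branching are bounded in terms of $B$. This gives the bound $\ell$.

Finally, (SN) shows that the run cannot continue forever without a call. So it terminates. Its last global term is in $K$, so it is accepting.
\end{proof}

\subsection*{Finite index and its consequences}

\begin{lemma}
\label{lem:short}
In an accepting run with at most $\ell$ calls, one of the players outputs at most $2\ell^2$ symbols.
\end{lemma}

\begin{proof}
Up to renaming, the output is some $\grid_m$, which has $2m^2$ symbols. We may assume $m>\ell$. Colour each entry of the matrix by the player who outputs its binder. By~\eqref{eq:owner}, the same player outputs its use. The rows are disjoint intervals of the first half of the word, the columns are disjoint intervals of the second half, and the active player changes at most $\ell$ times. Hence at most $\ell$ rows and at most $\ell$ columns contain both colours.

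There is therefore a monochromatic row and a monochromatic column. As every row meets every column, all monochromatic rows and columns have the same colour. The other colour appears on at most $\ell^2$ entries.
\end{proof}

We conclude with the usual cut-and-paste argument of communication complexity.

\begin{proof}[Proof of Proposition~\ref{prop:finite-index}]
Record a complete run as a triple $(\theta,\alpha,\beta)$. Here $\theta$ is the sequence of messages, and $\alpha$ and $\beta$ list the outputs of Alice and of Bob, turn by turn. The record determines the whole output. The moves available to a player depend only on that player's input and earlier choices, and on the messages. Consequently:
\begin{quote}
if $(\theta,\alpha,\beta)$ is a record for $(T,s)$ and $(\theta,\alpha',\beta')$ is a record for $(T',s')$, then $(\theta,\alpha,\beta')$ is a record for $(T,s')$.
\end{quote}
Call $\alpha$ or $\beta$ \emph{short} if it has at most $2\ell^2$ symbols. The \emph{profile} of $s$ consists of the following two sets, where $\theta$ has length at most $\ell$:
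\begin{itemize}
\item the pairs $(\theta,\beta)$, with $\beta$ short, that come from a complete run of $s$ against some test;
\item the pairs $(\theta,\alpha)$, with $\alpha$ short, that come from an accepting run of $s$ against some test.
\end{itemize}
There are finitely many representatives and names are canonical, so there are finitely many profiles.

Suppose that $s$ and $s'$ have the same profile and that $T(s)\in K$. By Lemmas~\ref{lem:bounded} and~\ref{lem:short}, there is an accepting record $(\theta,\alpha,\beta)$ for $(T,s)$ with at most $\ell$ messages, in which $\alpha$ or $\beta$ is short.

If $\beta$ is short, then $s'$ has a record $(\theta,\alpha',\beta)$ against some test. So $(\theta,\alpha,\beta)$ is a record for $(T,s')$, and it is accepting. If $\alpha$ is short, then $s'$ has an accepting record $(\theta,\alpha,\beta')$ against some test, and this is also a record for $(T,s')$. In both cases, Lemma~\ref{lem:shortcut} gives $T(s')\in K$. By symmetry and Lemma~\ref{lem:tests}, we get $s\sim s'$.
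\end{proof}

\begin{theorem}
\label{thm:degrees}
There is a locally finite CCC that recognizes every subset of $\{\grid_m:m\geq1\}$. At every wild type, it recognizes languages of every Turing degree, and hence $2^{\aleph_0}$ languages.
\end{theorem}

\begin{proof}
Let $\CC_S$ have the simple types as objects, and the $\sim$-classes of closed terms of type $A\tto A'$ as morphisms from $A$ to $A'$. Composition, pairing and currying are given by closed terms, so they respect $\sim$ in each argument. Thus $\CC_S$ is a CCC, and it is locally finite by Proposition~\ref{prop:finite-index}. The interpretation at the object $o$ sends each term to its class. A term $t\in\Lambda(\Mon)$ is in $L_S$ exactly when $t\,F\,\fin\in K$, so this object recognizes $L_S$.

Let $\CC$ be the full subcategory of $\prod_S\CC_S$ on the families in which all but finitely many components are terminal objects. It is closed under finite products and exponentials, and it is locally finite. Interpretations are computed componentwise. So $L_S$ is recognized by the family equal to $o$ at $S$ and to $1$ elsewhere.

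If $A$ is wild, take $\enc$ and $\dec$ witnessing $\Mon\lhd A$, by Corollary~\ref{cor:universal}. The language $\dec^{-1}(L_S)$ is $\CC$-recognizable by Lemma~\ref{lem:transfer}. The computable maps $\dec$ and $\enc$ reduce it and $L_S$ to each other, so it has the Turing degree of $S$.
\end{proof}

\section{Conclusion and future perspectives}

The results above show that the following conditions on a simple type $A$ are equivalent:
\begin{itemize}
\item $A$ is tame;
\item every non-degenerate locally finite CCC recognizes exactly the regular languages of type $A$;
\item finite sets with an idempotent map recognize only regular languages of type $A$;
\item the languages of type $A$ recognized by locally finite CCCs are all decidable;
\item there are only countably many such languages.
\end{itemize}
At wild types, the choice of models therefore matters for the definition of profinite $\lambda$-terms~\cite{GMM}. Allowing all locally finite CCCs would give a Stone space with uncountably many clopen sets, which is not metrizable.

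Sequential algorithms, proposed as a test case in~\cite[\S8]{MN}, lie on the conservative side for a reason independent of this paper. Adding an error value embeds them, with their cartesian closed structure, in the well-pointed category of observable algorithms~\cite{Curien,CCF}. On finite data structures that category is locally finite, so Theorem~\ref{thm:MN} applies to it.

For an arbitrary locally finite CCC, Theorem~\ref{thm:dichotomy} reduces conservativity at all types to conservativity at $\Mon$. We have turned this into an intrinsic criterion for categories of finite presheaves, but we do not know one in general. It would also be interesting to describe, by automata or by a logic, the class of decidable languages that finite presheaves recognize.

\appendix

\section{Encodings between types}
\label{app:encodings}

\subsection*{Proof of Proposition~\ref{prop:into}}

\paragraph{Encoding.}
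Put $\lst()=\varepsilon$ and
\[
\lst(u_1,\dots,u_k)=\nu h.\ u_1\cdot h\cdot\lst(u_2,\dots,u_k),
\]
where the fresh letter $h$ marks the end of $u_1$. Associate a letter $\bar x$ with each variable $x$, and encode normal forms by
\[
\code{\lambda x.N}=\nu\bar x.\code{N},\qquad\qquad
\code{x\,N_1\cdots N_k}=\bar x\cdot\lst(\code{N_1},\dots,\code{N_k}).
\]
To see that $\enc(t)=\code{t}$ is definable, we define terms $\up_B:W\tto B[W]$ and $\dn_B:B[W]\tto W$, for $B=B_1\tto\dots\tto B_k\tto o$, by
\begin{align*}
\up_B\,f&=\lambda y_1\dots y_k.\ f\cdot\lst(\dn_{B_1}y_1,\dots,\dn_{B_k}y_k),\\
\dn_B\,y&=\nu f_1.\cdots\nu f_k.\ y\,(\up_{B_1}f_1)\cdots(\up_{B_k}f_k).
\end{align*}
Let $N$ be a normal form of type $B$, and substitute $\up\bar x$ for each free variable $x$ of $N[W]$. By induction on $N$, applying $\dn_B$ to the result gives $\code N$. Hence $\enc(t)=\lambda F.\,\dn_A\,t[W]$.

\paragraph{Decoding.}
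Let $R$ be a product type, written as a record. For each $B\in\Sub(A)$ and each $j$ from $1$ to the largest arity in $\Sub(A)$, it has fields $\fread_B$, $\farg_{j,B}$ and $\fskip_{j,B}$, all of type $B$. They correspond to reading a term, reading the $j$-th item of a list, and skipping to an end marker. We define three kinds of closed terms.
\begin{itemize}
\item For $B=B_1\tto\dots\tto B_k\tto o$, the term $\mathsf{var}_B:B\tto R\tto R$ is such that $\mathsf{var}_B\,y\,p$ has the same fields as $p$, except that $\fread_o$ is $y\,(p.\farg_{1,B_1})\cdots(p.\farg_{k,B_k})$.
\item The term $\mathsf{resume}:R\tto R$ is such that $\mathsf{resume}\,p$ has the same fields as $p$, except that each $\fskip_{j,B}$ is $p.\farg_{j,B}$.
\item The term $F^\circ:((R\tto R)\tto R)\tto R$ is such that $F^\circ\varphi$ has the same fields as $\varphi\,\id$, except for
\begin{align*}
(F^\circ\varphi).\fread_{B\tto B'}&=\lambda y.\ (\varphi\,(\mathsf{var}_B\,y)).\fread_{B'},\\
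(F^\circ\varphi).\farg_{1,B}&=(\varphi\,\id).\fread_B,\\
(F^\circ\varphi).\farg_{j+1,B}&=(\varphi\,\mathsf{resume}).\fskip_{j,B}.
\end{align*}
\end{itemize}
For a word $u$ whose free letters have the form $\bar x$, let $u^\circ:R\tto R$ be $u[R]$ with $F^\circ$ substituted for $F$ and $\mathsf{var}\,x$ for each $\bar x$. For every $p:R$, we have
\begin{equation}
\label{eq:skip}
(u^\circ p).\fskip_{j,B}=p.\fskip_{j,B}.
\end{equation}
This follows by induction on $u$, once the statement is strengthened to allow free letters to be replaced by $\id$ as well.

We claim that $(\code{N}^\circ p).\fread_B=N$ for every $p$ and every normal form $N:B$ occurring in a closed normal form of type $A$. For an abstraction, this follows from the first equation for $F^\circ$ and the induction hypothesis. For $N=x\,N_1\cdots N_k$ with $N_j:B_j$, the definition of $\mathsf{var}$ reduces the claim to
\[
\bigl(\lst(\code{N_1},\dots,\code{N_k})^\circ\,p\bigr).\farg_{j,B_j}=N_j\qquad(1\leq j\leq k).
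\]
For $j=1$, the left-hand side is $(\code{N_1}^\circ p').\fread_{B_1}$ for some $p'$, which is $N_1$ by induction. For $j>1$, put $p'=\lst(\code{N_2},\dots,\code{N_k})^\circ p$. By~\eqref{eq:skip}, the left-hand side is
\[
\bigl(\code{N_1}^\circ(\mathsf{resume}\,p')\bigr).\fskip_{j-1,B_j}=p'.\farg_{j-1,B_j},
\]
and we conclude by induction on $j$.

Let $\vec z$ be variables for the arguments of $A$. Since $A$ is inhabited, there is a term of type $o$ in the context $\vec z$, and hence a term $p_0:R$. The definable map
\[
\dec(u)=\lambda\vec z.\ (u[R]\ F^\circ\ p_0).\fread_A\ \vec z
\]
sends $\code{t}\cdot w$ to $\lambda\vec z.\,(\code{t}^\circ(w^\circ p_0)).\fread_A\ \vec z=t$. \qed

\subsection*{Proof of Proposition~\ref{prop:outof}}

Let $\vec z$ be variables for the arguments $A_1,\dots,A_n$ of $A$. As $A$ is inhabited, there is a normal form $c_0:o$ in the context $\vec z$. When encoding, we work in this context. The notation $y\{i\mapsto N\}$ stands for $y$ applied to $N$ in position $i$, and to constant functions $\lambda\_\,.\,c_0$ in all other positions; we use it with several specified positions too. When decoding, we work in the context of $F$ and a variable $k:o$, and fill the unspecified positions with arbitrary fixed terms in that context.

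\paragraph{Case 1: some argument of some $A_l$ is not flat.}
Say that it is the $i$-th argument of the variable $z$, and that its own $j$-th argument is not $o$. Write $\lambda^j x.N$ for an abstraction over all the variables required by the type, the $j$-th of which is $x$. Define
\[
\enc(u)=\lambda\vec z.\ u\ \Bigl(\lambda\varphi.\ z\bigl\{i\mapsto\lambda^jx.\ \varphi\,(\lambda a.\ x\{1\mapsto\lambda\_\,.\,a\})\bigr\}\Bigr)\ c_0 .
\]
Thus $\enc(u)=\lambda\vec z.\code u$, where
\[
\code\varepsilon=c_0,\qquad
\code{\nu f.u}=z\{i\mapsto\lambda^jx_f.\code u\},\qquad
\code{f\cdot u}=x_f\{1\mapsto\lambda\_\,.\code u\}.
\]
To decode $t\in\Lambda(A)$, apply it to
\[
\lambda^iy.\ F\bigl(\lambda f.\ y\{j\mapsto\lambda^1y'.\ f\,(y'\{\})\}\bigr)
\]
in the position of $z$ and to fixed terms in the other positions, and then abstract $F$ and $k$. This substitution sends $c_0$ to a term of type $o$ in the context $F,k$, which is $w_0\,k$ for a closed word $w_0$. By induction on $u$, with each $x_f$ replaced by $\lambda^1y'.\,f\,(y'\{\})$, it sends $\code u$ to $u\,(w_0\,k)$.

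\paragraph{Case 2: all arguments of all $A_l$ are flat.}
As (T1) fails, some variable $z$ has an argument of positive arity, say in position $i$. As (T2) fails, some variable $z'$, possibly equal to $z$, has arity at least two. Choose distinct positions $j,j'$ of $z'$ with $j\neq i$. Put $\enc(u)=\lambda\vec z.\code u$, where now $x_f:o$ and
\[
\code\varepsilon=c_0,\qquad
\code{\nu f.u}=z\{i\mapsto\lambda^1x_f.\code u\},\qquad
\code{f\cdot u}=z'\{j\mapsto\lambda\_\,.\,x_f,\ j'\mapsto\lambda\_\,.\code u\}.
\]
This map is definable as in Case 1, with $z'\{j\mapsto\lambda\_\,.\,x,\ j'\mapsto\lambda\_\,.\,a\}$ in place of $x\{1\mapsto\lambda\_\,.\,a\}$ and with $\lambda^1x$ in place of $\lambda^jx$.

To decode, we replace $o$ by $R=o\times(o\tto o\tto o)$. The second component serves to tell the variables $x_f$ from other terms. For each variable $z_l$, with arguments $\vec y$, define
\begin{align*}
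V_l&=\begin{cases}
F\bigl(\lambda f.\ (y_i\{1\mapsto\langle k,\lambda ab.\,f\,a\rangle\})_1\bigr)&\text{if }z_l=z,\\
k&\text{otherwise,}
\end{cases}\\
U_l&=\begin{cases}
(y_j\{\})_2\ \ (y_{j'}\{\})_1\ \ V_l&\text{if }z_l=z',\\
V_l&\text{otherwise,}
\end{cases}
\end{align*}
where the outer subscripts $1$ and $2$ denote projections. Put $Z_l=\lambda\vec y.\,\langle U_l,\lambda ab.\,b\rangle$, which has type $A_l[R]$, and
\[
\dec(t)=\lambda F.\,\lambda k.\ (t[R]\ Z_1\cdots Z_n)_1 .
\]
Since $c_0$ is headed by some $z_l$, substituting the $Z_l$ in $c_0[R]$ gives $\langle w_0\,k,\lambda ab.\,b\rangle$ for a closed word $w_0$.

Replace also each free $x_f$ by $\langle k,\lambda ab.\,f\,a\rangle$. We check by induction that the first component of the image of $\code u$ is $u\,(w_0\,k)$. In $\code{f\cdot u}$, position $j$ holds $x_f$, so $U_l$ applies $f$ to the first component of the image of $\code u$. In $\code{\nu f.u}$, either $z\neq z'$, or position $j$ holds $c_0$, whose second component selects $V_l$. In both cases $U_l=V_l=F(\lambda f.\,u\,(w_0\,k))$. Therefore $\dec(\enc(u))=u\cdot w_0$. \qed

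\end{document}
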